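# Poisson fields with trigonometric interaction: a cluster expansion at all densities and the sine-Gordon limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Gottschalk and Yoshida constructed Gibbs measures for convoluted Poisson noise with trigonometric interaction, at low density and high temperature. We remove the restriction on the density, with a convergence radius of optimal order, and show that the Gibbs measure is unique. For logarithmically correlated fields we then prove that the renormalized expansion converges uniformly in the continuum limit. It follows that the two-dimensional Poissonian sine-Gordon model converges in law to the massive sine-Gordon model for all $\alpha^2<4\pi$. This holds at every coupling in finite volume, and at small coupling in infinite volume.

## 1. Results

### 1.1 The model

Fix the following data:

- a real even kernel $G\in L^1(\mathbb R^d)$;
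- a probability measure $r$ on $[-c,c]$ with $r\{0\}=0$;
- a finite complex measure $\nu$ on $[-\bar\alpha,\bar\alpha]$ with $\nu(-A)=\overline{\nu(A)}$.

A particle $q=(x,s)$ has position $x$ and charge $s$. For a locally finite configuration $\eta$ put
$$X(y)=X_\eta(y)=\sum_{(x,s)\in\eta}s\,G(y-x),\qquad v(t)=\int(1-e^{i\alpha t})\,\nu(d\alpha).$$
Call $\eta$ *tempered* if the sum converges absolutely for a.e. $y$.

Let $\mathbb P_D$ be the Poisson law with intensity $\mu=z\,dx\,r(ds)$ restricted to $x\in D$. We omit $D$ when $D=\mathbb R^d$. For bounded $\Lambda$ set
$$P_{\Lambda,D}=Z_{\Lambda,D}^{-1}\,e^{-\beta\int_\Lambda v(X)}\,\mathbb P_D,\qquad 
\rho_{\Lambda,D}(\xi)=Z_{\Lambda,D}^{-1}\,\mathbb E_D\,e^{-\beta\int_\Lambda v(X+X_\xi)},$$
where $Z_{\Lambda,D}$ is the normalization. On finite configurations $\xi$ in $D$, $\rho_{\Lambda,D}$ is the correlation functional. Section 6 of [AGY] uses $D=\Lambda$, and its Section 7 uses $D=\mathbb R^d$.

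A *Gibbs measure* is a law on tempered configurations with the following property. For each bounded $D$, given the configuration $\gamma$ outside $D$, the law inside $D$ is proportional to
$$\exp\Big(-\beta\int_{\mathbb R^d}[v(X_\gamma+X_\eta)-v(X_\gamma)]\Big)\,\mathbb P_D(d\eta).$$
*Local convergence* means total variation convergence in each bounded window. As in [AGY], *convergence in law* of fields means pointwise convergence of characteristic functionals on the Schwartz space $\mathcal S$.

We use the following constants, assumed nonzero:
$$C_1=\sup_{s\in\operatorname{supp}r}\iint|e^{is\alpha G(y)}-1|\,|\nu|(d\alpha)\,dy,\qquad 
C_2=\sup_{\alpha\in\operatorname{supp}\nu}\iint|e^{is\alpha G(x)}-1|\,r(ds)\,dx .$$

### 1.2 Previous results

The main result of [AGY] (Theorems 6.1–6.3) gives an analytic infinite-volume correlation functional and an invariant ergodic Gibbs measure when
$$zC_2<1/e,\qquad |\beta|C_1<1/e .$$
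The two constants are interchanged in the printed statement. The form above is the one invariant under $(\beta,\nu)\mapsto(\beta/t,t\nu)$; see also Section 6.

The best general expansion criterion I know that applies here is Ueltschi's extension [U] of the Kotecký–Preiss condition [KP]. For the two-component representation of [AGY] it reads $zC_2e^b\le a$ and $|\beta|C_1e^a\le b$, that is,
$$|\beta|C_1\le\max_{b>0}\,b\,e^{-zC_2e^b}.\tag{1}$$
This radius is exponentially small in $zC_2$.

The refinements in [JT], [HPP] and [G+] assume repulsive potentials, which trigonometric interactions in general are not. Contraction arguments for birth-and-death dynamics [GK] can give uniqueness for real $\beta$ under a smallness condition involving $z|\beta|$. They provide no expansion and do not reach the renormalized couplings considered below.

The Gaussian massive sine-Gordon model was constructed for $\alpha^2<4\pi$ in [F, FS]. For larger $\alpha$ see, for example, [DH, P]. For the Poissonian model, [AGY, Proposition 7.3] proves convergence to it only as a formal power series in finite volume, and leaves convergence in law open. I know of no later solution.

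### 1.3 New results

Put
$$\mathcal R(x)=\max_{b>0}\,b\,e^{-x(e^b-1)}\ \ge\ e^{-1}\log(1+1/x).$$

**Theorem A.** *Let $z>0$ be arbitrary, and let $\beta\in\mathbb C$ satisfy $|\beta|C_1<\mathcal R(zC_2)$. Then $Z_{\Lambda,D}\neq0$. The limit $\rho=\lim_{\Lambda,D\uparrow\mathbb R^d}\rho_{\Lambda,D}$ exists and is analytic in $(z,\beta)$.*

*For real $\beta$ there is exactly one Gibbs measure. It is the local limit of $P_{\Lambda,D}$ and has correlation functional $\rho$. It is translation invariant and mixing, and it is Euclidean invariant if $G$ is radial.*

This radius is exactly $e^{zC_2}$ times the radius (1).

Our principal result concerns the continuum limit. Assume $\int s\,dr=0$ and $\int s^2dr=1$. For $z\ge1$, replace $r$ by the law $r_z$ of $s/\sqrt z$. Assume that for some $m>0$ and $K_0,c_G\ge0$, with $\Gamma(x)=|x|^{-d/2}e^{-m|x|}$,
$$|G|\le K_0\Gamma,\qquad \int_{|x|>\varepsilon}G^2\le c_G\log\frac1\varepsilon+K_0\quad(0<\varepsilon\le1),\qquad \kappa:=\frac{c_G\bar\alpha^2}{d}<1.\tag{G}$$
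The basic example is $d=2$ and $G(x)=e^{-m|x|}/(2\pi|x|)$, the kernel of $(-\Delta+m^2)^{-1/2}$. There $\kappa=\bar\alpha^2/4\pi$.

For $p=(y,\alpha)$ let $\omega(dp)=dy\,\nu(d\alpha)$, and define
$$W_p=\frac{e^{i\alpha X(y)}}{\mathbb E\,e^{i\alpha X(y)}},\qquad V_\Lambda=\int_{y\in\Lambda}W_p\,\omega(dp),\qquad 
Z^z_\Lambda(\lambda)=\mathbb E\,e^{\lambda V_\Lambda},\qquad P^z_{\lambda,\Lambda}=\frac{e^{\lambda V_\Lambda}}{Z^z_\Lambda(\lambda)}\,\mathbb P .$$
This is the model of §1.1 with $D=\mathbb R^d$, $\beta=\lambda$, and interaction measure $\nu_z(d\alpha)=\nu(d\alpha)/\mathbb Ee^{i\alpha X(0)}$. For symmetric $r$ and $\nu$ it is the renormalized model of [AGY, §7.4].

The index $z=\infty$ denotes the sine-Gordon model, in which $X$ is $G$ convolved with Gaussian white noise. Its construction is included in Section 5.

**Theorem B.** *Assume (G).*

*(a) For every $\lambda\in\mathbb R$ and bounded $\Lambda$, the field $X$ under $P^z_{\lambda,\Lambda}$ converges in law as $z\to\infty$ to $X$ under $P^\infty_{\lambda,\Lambda}$.*

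*Moreover, there is $\lambda_0>0$, independent of $z$, such that the following hold for $|\lambda|<\lambda_0$.*

*(b) Let $1\le z<\infty$. For complex $\lambda$ we have $Z^z_\Lambda\ne0$ and $|\log Z^z_\Lambda|\le C|\Lambda|$, with $C$ independent of $z$. The correlation functionals converge as $\Lambda\uparrow\mathbb R^d$ to a limit analytic in $\lambda$. For real $\lambda$, $P^z_{\lambda,\Lambda}$ converges locally to a mixing Gibbs measure $P^z_\lambda$, with the invariance stated in Theorem A. It is the only translation invariant Gibbs measure.*

*(c) For real $\lambda$, the limits in law $z\to\infty$ and $\Lambda\uparrow\mathbb R^d$ of $X$ exist jointly and in either order, and they agree. In particular, $X$ under $P^z_\lambda$ converges to the infinite-volume sine-Gordon law $P^\infty_\lambda$.*

*(d) For real $\lambda$ and real $h,h'\in C_c^\infty$, uniformly in $1\le z\le\infty$,*
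$$\big|\operatorname{Cov}_{P^z_\lambda}\big(e^{iX(h)},e^{iX(h'(\cdot-a))}\big)\big|\le C_{h,h'}\,e^{-m|a|/2}.$$

**Theorem C (optimality).**

*(i) For every $x>0$ there is a model with $zC_2=x$ in which some $Z_{\Lambda,\Lambda}$ has a zero with $|\beta|C_1\le C_d\log(1+1/x)$.*

*In (ii) and (iii), take the basic example with charge law $r_z$, $r$ symmetric, and $\nu=\frac12(\delta_\alpha+\delta_{-\alpha})$. Let $\beta^*(z)$ be the radius of the largest disc around $0$ in which no $Z_{\Lambda,\mathbb R^2}(\beta)$ vanishes.*

*(ii) If $0<\alpha^2<4\pi$, then $\beta^*(z)\asymp z^{\alpha^2/8\pi}$ as $z\to\infty$.*

*(iii) If $\alpha^2\ge4\pi$, the uniform bound in Theorem B(b) fails for every $\lambda_0>0$.*

For the model in (ii) and large $z$, the results compare as follows.

| Result | Convergence radius in the bare coupling $\beta$ |
|---|---|
| [AGY] | not applicable, since $zC_2\asymp\sqrt z$ |
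| criterion (1) | $e^{-\Theta(\sqrt z)}$ |
| Theorem A | order $1$ |
| Theorem B | order $z^{\alpha^2/8\pi}$, which is optimal |

I make no claim about convergence in law for $\alpha^2\ge4\pi$.

Gaussian proofs usually split the field into independent scales. Here a single particle contributes to all scales, and the dual gas has interactions of every order. Lemmas 1 and 3 replace the Gaussian tools.

## 2. A hypertree bound for Poisson cumulants

Write $\langle W_1;\dots;W_n\rangle$ for the joint cumulant. A *hypertree* on a finite set $I$ is a family $H$ of subsets $S\subset I$ with $|S|\ge2$ whose incidence graph on $I\sqcup H$ is a tree. For $|I|=1$ the only hypertree is empty.

Such trees occur in [JT] for nonnegative potentials. The proof below is a Poisson version of the flow method of Brydges and Kennedy [BK].

**Lemma 1.** *Let $\eta$ be Poisson with intensity $\mu$. Let $W_j=c_j\exp(i\sum_{q\in\eta}g_j(q))$, with $c_j\ne0$ and real $g_j\in L^1(\mu)$. Suppose that $|\mathbb E\prod_{j\in I}W_j|\le\prod_{j\in I}A_j$ for all $I\subset\{1,\dots,n\}$. Then*
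$$|\langle W_1;\dots;W_n\rangle|\le\prod_jA_j\ \sum_H\prod_{S\in H}w(S),\qquad w(S)=\int\prod_{j\in S}|e^{ig_j}-1|\,d\mu .$$

*Proof.* By homogeneity take $c_j=1$. Put
$$g_I=\sum_{j\in I}g_j,\qquad A_I=\prod_{j\in I}A_j,\qquad \Psi(I)=\int(e^{ig_I}-1)\,d\mu .$$
The hypothesis says $|e^{\Psi(I)}|\le A_I$.

In the algebra $\mathbb C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ set
$$M_t=\sum_Ie^{t\Psi(I)}x^I,\qquad L_t=\log M_t=\sum_{I\neq\emptyset}k_t(I)x^I .$$
The $k_1(I)$ are the cumulants, and $k_0(I)=\mathbf 1_{|I|=1}$.

Let $\sigma_q$ be the automorphism $x_j\mapsto e^{ig_j(q)}x_j$. Then $\partial_tM_t=\int(\sigma_qM_t-M_t)\,\mu(dq)$, and hence
$$\partial_tL_t=\int(e^{\sigma_qL_t-L_t}-1)\,\mu(dq).$$
Take the coefficient of $x^I$ and apply variation of constants. For $|I|\ge2$ this gives
$$k_t(I)=\int_0^te^{(t-s)\Psi(I)}\sum_{\pi}\Big(\int\prod_{B\in\pi}(e^{ig_B}-1)\,d\mu\Big)\prod_{B\in\pi}k_s(B)\,ds,$$
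where $\pi$ runs over partitions of $I$ into at least two blocks.

Let $h_t(I)=\sum_Ht^{|H|}\prod_{S\in H}w(S)$, summed over hypertrees on $I$. We prove $|k_t(I)|\le A_I^t\,h_t(I)$ by induction on $|I|$. The case $|I|=1$ is the hypothesis.

Since $|e^{ig_B}-1|\le\sum_{j\in B}|e^{ig_j}-1|$, the induction hypothesis gives
$$|k_t(I)|\le A_I^t\int_0^t\sum_\pi\sum_Sw(S)\prod_{B\in\pi}h_s(B)\,ds,$$
where $S$ contains exactly one element of each block of $\pi$.

Delete a marked hyperedge $S$ from a hypertree on $I$. What remains is such a partition, with a hypertree on each block, and this correspondence is bijective. The integrand is therefore $\partial_sh_s(I)$, which completes the induction. ∎

## 3. Gibbs measures and the proof of Theorem A

For $p=(y,\alpha)$ write $e_p(\eta)=e^{i\alpha X_\eta(y)}$. Let $\Phi_n^D=\langle e_{p_1};\dots;e_{p_n}\rangle$ under $\mathbb P_D$. For a symmetric, translation invariant $M_n\ge0$ put
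$$\|M_n\|=\int M_n((0,\alpha_1),p_2,\dots,p_n)\,|\nu|(d\alpha_1)\prod_{j\ge2}|\omega|(dp_j).$$

**Lemma 2.** *Let $\mathcal D$ be either $\{\mathbb R^d\}$ or the class of all Borel sets. Suppose $|\Phi^D_n|\le M_n$ for all $D\in\mathcal D$, and*
$$\mathfrak m:=\sum_{n\ge1}\frac{\beta_0^n}{(n-1)!}\|M_n\|<\infty .$$
*Then for $|\beta|<\beta_0$ and $D\in\mathcal D$ we have $Z_{\Lambda,D}\ne0$, and $\rho_{\Lambda,D}$ converges to a limit $\rho$ analytic in $\beta$.*

*For real $\beta$, $P_{\Lambda,D}$ converges locally to a Gibbs measure with correlation functional $\rho$. It has the invariance and mixing stated in Theorem A. If $\mathcal D$ contains all Borel sets, it is the only Gibbs measure.*

*Proof. Expansion.* Let $|\chi(p)|\le1$, with bounded support in $y$. Then
$$\mathbb E_D\exp\Big(\beta\int\chi(p)e_p\,\omega(dp)\Big)=\exp\sum_{n\ge1}\frac{\beta^n}{n!}\int\prod_j\chi(p_j)\,\Phi_n^D\,d\omega^n .\tag{2}$$
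Indeed, both sides are analytic for $|\beta|<\beta_0$, and they agree near $0$. In particular $Z_{\Lambda,D}\ne0$.

Let $\rho^\gamma_{\Lambda,D}$ be the correlation functional when the field of a tempered configuration $\gamma$ is added to $X$. Applying (2) to its numerator and denominator gives
$$\log\rho^\gamma_{\Lambda,D}(\xi)=\sum_{n\ge1}\frac{\beta^n}{n!}\int_{\Lambda^n}\prod_je_{p_j}(\gamma)\,\Big[\prod_je_{p_j}(\xi)-1\Big]\,\Phi^D_n\,d\omega^n .\tag{3}$$
The bracket satisfies
$$\Big|\prod_je_{p_j}(\xi)-1\Big|\le\bar\alpha\sum_{(x,s)\in\xi}|s|\sum_j|G(y_j-x)|.\tag{4}$$
Thus (3) has an integrable majorant independent of $\gamma,\Lambda,D$. Its total mass is at most $\bar\alpha\,\mathfrak m\,\|G\|_1\sum_\xi|s|$, and in particular $|\rho^\gamma_{\Lambda,D}(\xi)|\le C^{\#\xi}$.

By the Poisson moment formula, $\Phi_n^D\to\Phi_n:=\Phi_n^{\mathbb R^d}$ pointwise. Dominated convergence with $\gamma=\emptyset$ now gives $\rho$, its analyticity and its invariance.

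*The limit measure.* Let $\beta$ be real. The Janossy densities in a bounded window $B$ are
$$\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{B^k}\rho_{\Lambda,D}(\xi\cup\{q_1,\dots,q_k\})\,d\mu^k .\tag{5}$$
By the bound $C^{\#\xi}$ they converge in $L^1$. The limits are consistent and define a measure $P$ with correlation functional $\rho$. Its intensity is bounded, so it is carried by tempered configurations.

*Mixing.* By (3),
$$\log\frac{\rho(\xi\cup\xi')}{\rho(\xi)\rho(\xi')}=\sum_{n\ge1}\frac{\beta^n}{n!}\int\Big[\prod_je_{p_j}(\xi)-1\Big]\Big[\prod_je_{p_j}(\xi')-1\Big]\Phi_n\,d\omega^n.\tag{6}$$
Translate $\xi'$ to infinity. The second bracket is bounded and, by (4), tends to zero locally in measure. The remaining factors are integrable, so (6) tends to zero. By (5), the configurations in two distant windows become independent in total variation. Hence $P$ is mixing.

*The Gibbs property.* It is equivalent [NZ] to the equation
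$$E\sum_{q\in\eta}f(q,\eta\setminus q)=\int E[f(q,\eta)\,\pi(q,\eta)]\,\mu(dq),\qquad \pi=e^{-\beta\int[v(X_\eta+X_q)-v(X_\eta)]},$$
for bounded local $f$ with bounded support in $q$.

Once $D$ contains that support, $P_{\Lambda,D}$ satisfies this equation with the integral in $\pi$ restricted to $\Lambda$. The restricted versions of $\pi$ are uniformly bounded and converge to $\pi$ uniformly in $\eta$.

Deleting the particles of $\eta$ outside a ball $B_R$ changes $\pi((x,s),\eta)$ by at most
$$C\int\min\big(|G(y-x)|,\,|X_{\eta\setminus B_R}(y)|\big)\,dy .$$
The expectation of this tends to $0$ as $R\to\infty$, uniformly over laws with a common intensity bound. Local convergence therefore passes the equation to $P$.

*Uniqueness.* Let $P'$ be a Gibbs measure and let $D$ be bounded. Given the outside configuration $\gamma=\eta\setminus D$, the conditional correlation functional in $D$ is given by (3) with $\Lambda=\mathbb R^d$.

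As $D\uparrow\mathbb R^d$, temperedness gives $X_\gamma\to0$ a.e. The conditional correlation functional therefore converges boundedly to $\rho$. Averaging shows that $P'$ has correlation functional $\rho$, and (5) gives $P'=P$. ∎

**Proof of Theorem A.** Put $f_p(q)=|e^{i\alpha sG(y-x)}-1|$. Since $|e_p|=1$, Lemma 1 applies with $A_j=1$. For every $D$ it gives
$$|\Phi_n^D|\le M_n:=\sum_H\prod_{S\in H}\int\prod_{j\in S}f_{p_j}\,d\mu .$$
Let $b$ be the maximizer in $\mathcal R(zC_2)$. Put $a=zC_2(e^b-1)$ and $\beta_0=be^{-a}/C_1$.

Let $T_k(p)$ be the contribution to
$$\sum_{n\ge1}\frac{\beta_0^{n-1}}{(n-1)!}\int M_n(p,p_2,\dots,p_n)\,d|\omega|^{n-1}$$
from hypertrees in which every vertex is within $k$ hyperedges of the root $p$.

A rooted hypertree is a set of hyperedges at the root, each carrying a nonempty set of rooted hypertrees. The exponential formula therefore gives $T_0=1$ and
$$T_{k+1}(p)=\exp\int f_p(q)\Big[\exp\Big(\beta_0\int f_{p'}(q)\,T_k(p')\,|\omega|(dp')\Big)-1\Big]\mu(dq).$$
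If $T_k\le e^a$, the inner exponent is at most $b$ and the outer one is at most $a$. Hence $T_k\le e^a$ for all $k$. So $\mathfrak m<\infty$ and Lemma 2 applies.

It remains to prove analyticity in $z$. The proof of Lemma 1 uses only the formula $e^{\Psi(I)}$ for the moments. It therefore holds for complex $z$, with $|z|$ in the weights. When $\operatorname{Re}z>0$ one may take $A_j=e^{|\operatorname{Im}z|C_2}$. Our condition on $\beta$ is strict, so (3) converges uniformly in a complex neighbourhood of $(z,\beta)$. ∎

## 4. Estimates uniform in the continuum limit

Assume (G), fix $\theta\in(\kappa,1)$, and let $1\le z<\infty$. In this section, constants $C$ depend neither on $z$ nor on the number of variables.

For real $f\in L^1$ write $F(f)=\sum_{(x,s)\in\eta}sf(x)$. Then $\mathbb Ee^{iF(f)}=\exp\int\psi_z(f)$, where
$$\psi_z(t)=z\int(e^{ist/\sqrt z}-1)\,r(ds).$$
We have $\psi_z(0)=\psi_z'(0)=0$, $|\psi_z''|\le1$, and $\psi_z(t)\to-t^2/2$ as $z\to\infty$. We shall use
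$$\operatorname{Re}\psi_z\le0,\qquad|\psi_z(t)|\le t^2/2,\qquad|\psi_z(t+t')-\psi_z(t)-\psi_z(t')|\le|tt'|.\tag{7}$$

Consider a finite family of *insertions* $j$, with positions $y_j$. They are of two kinds.

- A *pole* has $f_j=\alpha_jG(\cdot-y_j)$ with $|\alpha_j|\le\bar\alpha$, and $W_j=e^{iF(f_j)}/\mathbb Ee^{iF(f_j)}$. Poles have distinct positions.
- A *source* has a real $f_j$ with $|f_j(x)|\le\ell_je^{-m|x-y_j|}$ for some $\ell_j\ge1$, and $W_j=e^{iF(f_j)}$.

By (7) and dominated convergence,
$$\lim_{z\to\infty}\mathbb E\prod_jW_j=\exp\Big(-\sum_{j<k}\int f_jf_k-\frac12\sum_{\text{sources}}\int f_j^2\Big).\tag{8}$$

For a pole $j$ put
$$R_j=1+\sum_{\text{poles }k\ne j}\Gamma(y_j-y_k).$$
The *cells* are the cubes $Q_u=u+[0,1)^d$, $u\in\mathbb Z^d$. Let $u_j$ be the index of the cell containing $y_j$.

### 4.1 Stability

The next lemma plays the role of the Onsager inequality for Gaussian fields; see [JSW].

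**Lemma 3.** *We have*
$$\Big|\mathbb E\prod_jW_j\Big|\le\prod_{\text{poles}}CR_j^\kappa\prod_{\text{sources}}e^{C\ell_j}.$$
*The same bound holds for each subfamily, with $R_j$ still computed in the whole family.*

*Proof.* The second statement follows from the first, because removing poles decreases $R_j$.

For each pole let $B_j$ be the open ball around $y_j$ of radius
$$\varepsilon_j=\tfrac12(e^mR_j)^{-2/d}.$$
Then $\varepsilon_j\le\frac12\min(1,|y_j-y_k|)$ for every other pole $k$. Hence the balls are disjoint, and $\Gamma(x-y_k)\le C\,\Gamma(y_j-y_k)$ for $x\in B_j$. Moreover
$$\int_{B_j}|f_j|\le C\varepsilon_j^{d/2}\le C/R_j .$$
With $f=\sum_kf_k$, these facts give
$$\int_{B_j}|f_j|\,|f-f_j|\le C+\frac C{R_j}\sum_{\text{sources }k}\ell_k\,e^{-m|y_j-y_k|}.\tag{9}$$
If the cell of $y_j$ contains $n$ poles, then $R_j\ge n/C$. Consequently
$$\sum_{\text{poles }j}R_j^{-1}e^{-m|y_j-y|}\le C\qquad\text{for every }y.\tag{10}$$

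Since $\operatorname{Re}\psi_z\le0$, we may discard the complement of the balls. By (7),
$$\operatorname{Re}\int\psi_z(f)\le\sum_{\text{poles}}\int_{B_j}\big[\operatorname{Re}\psi_z(f_j)+|f_j|\,|f-f_j|\big].$$
By (7) and (G),
$$\int_{B_j}\operatorname{Re}\psi_z(f_j)\le\operatorname{Re}\int\psi_z(f_j)+\frac12\int_{B_j^c}f_j^2\le\operatorname{Re}\int\psi_z(f_j)+\kappa\log R_j+C .$$
The first term on the right cancels the normalization of $W_j$. Summing (9) over the poles and using (10) finishes the proof. ∎

The integration argument below is modelled on the nearest-neighbour graphs of [GP, JSW].

**Lemma 4.** *Assign $n$ poles to cells, with $n_u$ of them in $Q_u$. Then*
$$\int_{\prod_jQ_{u_j}}\prod_jR_j^\theta\,dy\le C^n\prod_un_u!\,.$$

*Proof.* Since $\theta<1$,
$$R_j^\theta\le1+C\sum_{k\ne j}e^{-\theta m|u_j-u_k|}\,|y_j-y_k|^{-\theta d/2}.$$
Expand the product as a sum over self-maps $\sigma$ of $\{1,\dots,n\}$, where $\sigma(j)=j$ selects the term $1$. We claim that for each $\sigma$,
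$$\int\prod_{j:\,\sigma(j)\ne j}|y_j-y_{\sigma(j)}|^{-\theta d/2}\,dy\le C^n .$$

The function $|\cdot-y|^{-\theta d/2}$ is square integrable on a cell, uniformly in $y$. If $j$ is not in the image of $\sigma$, then $y_j$ occurs in only one factor, and we integrate it out. Repeating this leaves a permutation. In each nontrivial cycle, integrate one variable by Cauchy–Schwarz, and then integrate along the remaining path. This proves the claim.

Put $N_u=\sum_{u'}n_{u'}e^{-\theta m|u-u'|}$. The sum over $\sigma$ of the exponential factors is
$$\prod_uN_u^{n_u}\le\prod_un_u!\,e^{N_u},$$
and $\sum_uN_u\le Cn$. ∎

### 4.2 Cumulants

For a family $I$ let $Y(I)$ be its set of occupied cells, and let $I_u=\{j\in I:u_j=u\}$. Let $K(I)$ be the joint cumulant of the block variables $\prod_{j\in I_u}W_j$, $u\in Y(I)$.

For a finite nonempty $Y\subset\mathbb Z^d$ define
$$\mathcal T(Y)=\sum_{H\text{ on }Y}\ \prod_{u\in Y}d_u!\ \prod_{S\in H}\ \sum_{\zeta\in\mathbb Z^d}\prod_{u\in S}e^{-m|u-\zeta|},$$
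where $d_u$ is the number of hyperedges of $H$ containing $u$.

**Lemma 5.** *With $R_j$ computed in $I$,*
$$|K(I)|\le\mathcal T(Y(I))\prod_{\text{poles}}CR_j^\theta\prod_{\text{sources}}e^{C\ell_j}.\tag{11}$$
*Moreover,*
$$\sum_{Y\ni0,\ |Y|=k}\mathcal T(Y)\,e^{(m/2)\operatorname{diam}Y}\le C^k.\tag{12}$$

*Proof.* For a pole put $\ell_j=1+\log R_j$, and let $L_u=\sum_{j\in I_u}\ell_j$. We apply Lemma 1 to the block variables. Lemma 3 supplies its hypothesis.

For $x\in Q_\zeta$, $j\in I_u$ and $|s|\le c$,
$$|e^{isf_j(x)}-1|\le\min(2,c|f_j(x)|)\le C\ell_j\,e^{-m|u-\zeta|}.\tag{13}$$
For $j\in I_u$ and $k\in I_{u'}$ with $u\neq u'$,
$$\int_{Q_\zeta}|f_jf_k|\le C\ell_j\ell_k\,e^{-m|u-\zeta|-m|u'-\zeta|}.\tag{14}$$
This is immediate if one of the two is a source. For two poles it follows from
$$\int_{Q_\zeta}|x-y_j|^{-d/2}|x-y_k|^{-d/2}\,dx\le C\Big(1+\log_+\frac1{|y_j-y_k|}\Big)\le C\ell_j .$$

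In $w(S)$, bound the factor of the block $u$ by $\sum_{j\in I_u}|e^{isf_j}-1|$. For two of the blocks use $|e^{it}-1|\le|t|$ and (14). For the others use (13). The activity cancels, because $z\int s^2\,r_z(ds)=1$. We obtain
$$w(S)\le\sum_\zeta\prod_{u\in S}CL_u\,e^{-m|u-\zeta|}.$$

Put $\delta=\theta-\kappa$. Then $L_u^{d_u}\le d_u!\,\delta^{-d_u}e^{\delta L_u}$ and $\sum_ud_u\le2|Y(I)|$. For a pole, $e^{\delta\ell_j}=e^\delta R_j^\delta$. Together with Lemma 3 this proves (11).

To prove (12), root the incidence tree of $H$ at $0$, and place each hyperedge at its point $\zeta$. The tree has at most $2k-1$ vertices, and its total edge length is at least $\operatorname{diam}Y$.

If $u\in Y$ has $c_u$ children, then $d_u!\le2^{c_u}c_u!$, and $\sum_uc_u\le k-1$. The factor $c_u!$ counts the orderings of these children. Order the children of each hyperedge lexicographically.

The left side of (12) is then at most $2^k$ times a sum over rooted plane trees with at most $2k-1$ vertices, mapped into $\mathbb Z^d$ with root at $0$. Each edge has weight $e^{-(m/2)\,\text{length}}$. There are at most $C^k$ such plane trees, and each contributes at most $(\sum_ue^{-m|u|/2})^{2k}$. ∎

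**Proposition 6.** *Fix the kinds of $N$ insertions and the numbers $\ell_j$ of the sources. There is a function $\mathcal M(y_1,\dots,y_N)$, independent of $z$ and of the $\alpha_j$, such that $|\langle W_1;\dots;W_N\rangle|\le\mathcal M$ and*
$$\int_{y_1\in Q_0}e^{(m/2)\operatorname{diam}\{u_1,\dots,u_N\}}\,\mathcal M\,dy\le C^NN!\prod_{\text{sources}}e^{C\ell_j}.\tag{15}$$
*It depends on the position of a source only through its cell.*

*Proof.* For every subfamily $J$, the moment–cumulant formula for its block variables reads
$$\mathbb E\prod_{j\in J}W_j=\sum_{\pi}\mathbf 1\{Y(I),\,I\in\pi,\text{ are pairwise disjoint}\}\prod_{I\in\pi}K(I),$$
where $\pi$ runs over the partitions of $J$.

Expand the indicator as a sum over graphs on $\pi$, and group by connected components. Since the moments determine the cumulants uniquely,
$$\langle W_1;\dots;W_N\rangle=\sum_\pi\varphi\big(Y(I):I\in\pi\big)\prod_{I\in\pi}K(I).$$
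Here $\varphi(Y_1,\dots,Y_k)$ is the sum, over connected graphs on $\{1,\dots,k\}$, of $\prod_{\text{edges }ab}(-\mathbf 1\{Y_a\cap Y_b\ne\emptyset\})$.

Define $\mathcal M$ by taking absolute values and inserting (11). For fixed cells, the integral factorizes over $I\in\pi$. Set aside the factor $\prod_{\text{sources}}e^{C\ell_j}$. By Lemma 4, each $I$ then contributes at most
$$C_0^{|I|}\,\mathcal T(Y(I))\prod_u|I_u|!$$
for some constant $C_0$.

For $|I|=n$, the sum of $\prod_u|I_u|!$ over all surjections $I\to Y$ equals $n!\binom{n-1}{|Y|-1}$. For $0<\tau<1$ we have $\sum_n\binom{n-1}{|Y|-1}\tau^n=(\tau/(1-\tau))^{|Y|}$. Finally, $\varphi\ne0$ implies $\operatorname{diam}\bigcup_aY_a\le\sum_a\operatorname{diam}Y_a$.

It follows that the left side of (15), without the source factor, is at most
$$N!\,(C_0/\tau)^N\sum_{k\ge1}\frac1{k!}\sum_{Y_1,\dots,Y_k:\ 0\in\bigcup Y_a}|\varphi(Y_1,\dots,Y_k)|\prod_a\mathsf w(Y_a),\tag{16}$$
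where
$$\mathsf w(Y)=\mathcal T(Y)\,e^{(m/2)\operatorname{diam}Y}\Big(\frac\tau{1-\tau}\Big)^{|Y|}.$$
By (12), we can fix $\tau$ so small that $\sum_{Y\ni0}\mathsf w(Y)e^{|Y|}\le1$.

We now use the Kotecký–Preiss estimate in the form of [U, Theorem 1]. It states that if $\sum_{Y'\cap Y\ne\emptyset}\mathsf w(Y')e^{|Y'|}\le|Y|$ for all $Y$, then
$$\sum_{k\ge1}\frac1{(k-1)!}\sum_{Y_2,\dots,Y_k}|\varphi(Y_1,\dots,Y_k)|\prod_{a\ge2}\mathsf w(Y_a)\le e^{|Y_1|}.$$
This extends from finite families of sets to all finite subsets of $\mathbb Z^d$ by monotone convergence.

Our choice of $\tau$ and translation invariance give the hypothesis. The sum over $k$ in (16) is therefore at most $\sum_{Y_1\ni0}\mathsf w(Y_1)e^{|Y_1|}\le1$. ∎

## 5. Proof of Theorem B

For real $h\in C_c^\infty$, the variable $A_h=e^{iX(h)}=e^{iF(G*h)}$ is a source at the origin.

### Part (a)

A bounded $\Lambda$ meets finitely many cells. Lemma 4 and Hölder's inequality give
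$$\int_{\Lambda^n}\prod_jR_j^\kappa\,dy\le C_\Lambda^n\,(n!)^{\kappa/\theta},\qquad\text{where }\kappa/\theta<1.\tag{17}$$
For finite $z$ the variable $V_\Lambda$ is bounded, so
$$\mathbb E[A_he^{\lambda V_\Lambda}]=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\Lambda^n}\mathbb E[A_hW_{p_1}\cdots W_{p_n}]\,d\omega^n.\tag{18}$$
By Lemma 3, (17) and (8), this converges as $z\to\infty$, locally uniformly in $\lambda\in\mathbb C$. The limit is an entire function of finite order.

To identify the limit, let $F$ be Gaussian white noise. Define $V^\varepsilon_\Lambda$ in the same way as $V_\Lambda$, using the kernel $G\mathbf 1_{|x|>\varepsilon}$. Lemma 3 and (8) remain valid when each pole has its own truncated kernel, because only (G) was used. So the Gaussian moments, which are given by the right side of (8), obey Lemma 3.

By dominated convergence, $\mathbb E[V^\varepsilon_\Lambda V^{\varepsilon'}_\Lambda]$ has a limit as $\varepsilon,\varepsilon'\to0$. Hence $V_\Lambda^\varepsilon$ converges in $L^2$ to a real variable $V^\infty_\Lambda$. By (17) for even $n$, the convergence holds in every $L^p$ with $p<\infty$, and $V^\infty_\Lambda$ has all exponential moments.

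Thus $P^\infty_{\lambda,\Lambda}\propto e^{\lambda V^\infty_\Lambda}\,\mathbb P^{\rm Gauss}$ is well defined, and the limit of (18) is $\mathbb E[A_he^{\lambda V^\infty_\Lambda}]$. In the basic example this is the Yukawa gas series of the sine-Gordon model [F].

This proves (a) for $h\in C_c^\infty$. It extends to $h\in\mathcal S$ by the estimate
$$E^z_{\lambda,\Lambda}|X(h)|\le\|G\|_1\|h\|_2\,\frac{Z^z_\Lambda(2\lambda)^{1/2}}{Z^z_\Lambda(\lambda)} .$$
The ratio is bounded in $z$, by (17) and Jensen's inequality.

### Part (b), except uniqueness

Apply Lemma 2 with $r_z$, $\nu_z$, $\mathcal D=\{\mathbb R^d\}$ and $M_n=|\Phi_n|$. The normalizing factors in $\nu_z$ turn $\Phi_n$ into $\langle W_{p_1};\dots;W_{p_n}\rangle$.

By translation invariance and Proposition 6, $\|M_n\|\le C^nn!$ uniformly in $z$. For small $\beta_0=\lambda_0$, the sum $\mathfrak m$ is therefore bounded uniformly in $z$. The bound on $\log Z^z_\Lambda$ follows from (2).

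### Parts (c) and (d)

Decrease $\lambda_0$ if necessary. For sources $A,A'$ we have
$$E^z_{\lambda,\Lambda}A=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\Lambda^n}\langle A;W_{p_1};\dots;W_{p_n}\rangle\,d\omega^n,\tag{19}$$
and the same formula with $\langle A;A';W_{p_1};\dots\rangle$ gives $E[AA']-E[A]E[A']$.

These identities hold near $\lambda=0$ by the definition of cumulants. They extend to $|\lambda|<\lambda_0$ by Proposition 6 and analyticity. The $\ell_j$ enter (15) only through a prefactor, so $\lambda_0$ does not depend on the sources.

The integrands converge as $z\to\infty$ by (8), and they have a summable majorant independent of $z$ and $\Lambda$. Hence the two limits exist jointly and in either order. For fixed $\Lambda$, the limit in $z$ is identified by (a). For fixed $z$, the limit in $\Lambda$ is the expectation under $P^z_\lambda$, by local convergence and the bound on the intensity.

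For sources at $0$ and $a$, the diameter in (15) is at least $|a|-\sqrt d$. This gives the bound in (d).

It remains to show equicontinuity in $h$. Since $|s|\le c/\sqrt z$, formulas (3), (4) and (6) give, also in finite volume,
$$|\rho(q)-1|\le Cz^{-1/2},\qquad|\rho(\{q,q'\})-\rho(q)\rho(q')|\le z^{-1}J(x-x').$$
Here
$$J(x-x')=C\sum_n\frac{\lambda_0^n}{n!}\int\sum_{j,k}|G(y_j-x)|\,|G(y_k-x')|\,|\langle W_{p_1};\dots;W_{p_n}\rangle|\,d|\omega|^n,$$
so $\|J\|_1\le C\sum_nn^2(C\lambda_0)^n\le C$.

Because $\int s\,dr_z=0$,
$$|EF(f)|=\Big|\int sf(x)\,(\rho(q)-1)\,d\mu\Big|\le C\|f\|_1 .$$
Similarly,
$$\operatorname{Var}F(f)=\int s^2f^2\rho\,d\mu+\iint ss'f(x)f(x')\big[\rho(\{q,q'\})-\rho(q)\rho(q')\big]\,d\mu^2\le C\|f\|_2^2 .$$
Thus $EX(h)^2\le C(\|h\|_1^2+\|h\|_2^2)$, uniformly in $z$ and $\Lambda$.

The convergence of the characteristic functionals therefore extends to $\mathcal S$, and the limit is continuous. Minlos' theorem gives $P^\infty_\lambda$.

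### Uniqueness in part (b)

Fix $z$, a real $\lambda$, and a translation invariant Gibbs measure $P'$. Constants may now depend on $z$. Let $\Lambda$ be a large cube, and write $P_\Lambda=P^z_{\lambda,\Lambda}$.

For real $f\in C_c$ let $O$ be $\cos F(f)$ or $\sin F(f)$. Let $O_y$ be its translate by $y$, and put $U=\int_\Lambda O_y\,dy$.

Expand $\log\mathbb Ee^{\lambda V_\Lambda+tU}$ in $\lambda$ and $t$. By Proposition 6, the term of degree $(n,k)$ is at most $|\Lambda|\binom{n+k}k(C\lambda_0)^n(C_f|t|)^k$. Hence for small real $t$,
$$\log E_{P_\Lambda}e^{t(U-E_{P_\Lambda}U)}\le C_f\,t^2|\Lambda|.\tag{20}$$

Let $\Pi_\gamma$ be the Gibbs conditional law in $\Lambda$ with outside configuration $\gamma$, completed by an independent Poisson process outside $\Lambda$. The energy density is Lipschitz, so $\Pi_\gamma\propto e^{\Delta}P_\Lambda$ with
$$|\Delta(\eta)|\le C\Big(\int_\Lambda|X_\gamma|+\int_\Lambda|X_{\eta\setminus\Lambda}|+\int_{\Lambda^c}|X_{\eta\cap\Lambda}|\Big).$$
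By Jensen's inequality, the relative entropy satisfies
$$\operatorname{Ent}(\Pi_\gamma\,|\,P_\Lambda)\le E_{\Pi_\gamma}\Delta-E_{P_\Lambda}\Delta .$$
All these laws have uniformly bounded intensity, because adding a particle changes the energy by a bounded amount. The $P'$-average of the entropy is therefore at most
$$C\int_\Lambda\int_{\Lambda^c}|G(x-y)|\,dx\,dy=o(|\Lambda|).$$

The $P'$-average of $E_{\Pi_\gamma}U$ is $|\Lambda|E_{P'}O+o(|\Lambda|)$. The entropy inequality and (20) now give
$$t\big(E_{P'}O-|\Lambda|^{-1}E_{P_\Lambda}U\big)\le C_ft^2+o(1).$$
Let $\Lambda\uparrow\mathbb R^d$, and then let $t\to0$ from both sides. We obtain $E_{P'}O=\lim|\Lambda|^{-1}E_{P_\Lambda}U$, which does not depend on $P'$.

These expectations determine the law of $\sum s\delta_x$. They therefore determine $P'$, since positions are a.s. distinct and charges are nonzero. ∎

## 6. Proof of Theorem C

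**(i)** Take $\Lambda=D=[0,1]^d$, and $G=\mathbf 1_B$ for a centred ball $B\supset\Lambda-\Lambda$. Take $\nu=\frac12(\delta_1+\delta_{-1})$ and $r=\frac12(\delta_\sigma+\delta_{-\sigma})$. Then
$$C_1=C_2=|B|\,|e^{i\sigma}-1|,\qquad Z=\mathbb E\,e^{\beta(\cos\sigma N-1)},$$
where $N$ is the difference of two independent Poisson variables of mean $z/2$.

For $\sigma=\pi$ we get $Z=e^{-z}(\cosh z+e^{-2\beta}\sinh z)$. This vanishes at $2\beta=\log\tanh z+i\pi$. Since $x=2|B|z$, this proves (i) for $x$ in any bounded interval.

This example also explains the correction in §1.2. After rescaling $\nu$, the condition as printed in [AGY] would allow $|\beta|C_1$ of order $1/x$ as $x\to0$, and that region contains this zero.

For $\sigma=z^{-1/2}$ and $z\to\infty$, $Z$ converges locally uniformly to $\mathbb Ee^{\beta(\cos\mathcal N-1)}$, with $\mathcal N$ standard normal. This entire function has exponential type and is not of the form $e^{a\beta}$. By Hadamard's theorem it has a zero.

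By Hurwitz's theorem, $Z$ has a zero with $|\beta|\le C$ for all large $z$. Here $x\sim|B|\sqrt z$ and $C_1\sim|B|^2/x$. This proves (i) for large $x$.

**(ii)** Put $\varepsilon=z^{-1/2}$. On $|x|\le\varepsilon$ use $|\psi_z|\le2z$. On $|x|>\varepsilon$ use $|\psi_z(t)+t^2/2|\le C\varepsilon|t|^3$. This gives
$$-\int\psi_z(\alpha G)=\frac{\alpha^2}2\int_{|x|>\varepsilon}G^2+O(1)=\frac{\alpha^2}{8\pi}\log z+O(1).$$
The bare coupling $\beta=\lambda/\mathbb E\cos\alpha X(0)$ therefore satisfies $|\beta|\asymp|\lambda|z^{\alpha^2/8\pi}$. The lower bound on $\beta^*$ follows from Theorem B(b).

For the upper bound, by Hurwitz's theorem and the convergence of (18), it suffices to find one $\Lambda$ for which $Z^\infty_\Lambda$ has a zero.

By (8), the third cumulant kernel of the Wick-ordered cosine at the corners of an equilateral triangle equals
$$\tfrac14e^{-3g}+\tfrac34e^{g}-3\cosh g+2,\qquad g=\alpha^2\,(G*G)(y_1-y_2).$$
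This is negative for small triangles, because then $g$ is large.

Choose small disjoint discs around the three corners. The joint cumulant of their three variables $V^\infty$ is nonzero. By polarization, some union $\Lambda$ of these discs has $V^\infty_\Lambda$ with nonzero third cumulant.

Suppose $Z^\infty_\Lambda$ had no zero. It has finite order, so by Hadamard's theorem it would be the exponential of a polynomial. By Marcinkiewicz's theorem, that polynomial would have degree at most two. This contradicts the nonzero third cumulant.

**(iii)** Since $r$ is symmetric, $\psi_z$ is real and $\mathbb E[W_pW_{p'}]>0$. Let $\Lambda$ be a square. Formula (8) holds for every $\alpha$, so Fatou's lemma gives
$$\liminf_{z\to\infty}\mathbb EV_\Lambda^2\ge\iint_{\Lambda^2}\cosh\big(\alpha^2(G*G)(y-y')\big)\,dy\,dy'=\infty .$$
The integral diverges because the integrand is of order $|y-y'|^{-\alpha^2/2\pi}$ near the diagonal.

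Since $\mathbb EV_\Lambda=|\Lambda|$, the second Taylor coefficient of $\log Z^z_\Lambda$ diverges as $z\to\infty$. By Cauchy's estimate, no uniform bound can hold on any disc. ∎
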